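# A Solid Case for Negative Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does general relativity exclude negative masses by making them unstable? This has been conjectured for arbitrary matter and established for spherical barotropic fluids. We show that the answer depends on the material. Static perfect-fluid stars of negative mass have perturbations with unbounded growth rates, with no assumption of spherical symmetry, barotropy, or energy conditions. In contrast, the constant-density star with small negative compactness is linearly stable in every multipole, gravitational radiation included, when it is made of a causal viscoelastic solid. As a statement about linear stability, the conjecture is therefore false.

---

In *Broken Link*, the fourth-season finale of *Star Trek: Deep Space Nine*, the shapeshifter Odo is sentenced to live as a "solid." His appearance hardly changes. Yet a being who had to dissolve into a liquid every day now keeps his form, and no portrait would reveal the difference. A static spacetime is a portrait of this kind. It records the density and stress of a body, but not how the body responds when disturbed. Can the sign of the mass, which we read off the portrait, decide whether the body holds its shape?

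The familiar reasons for mass to be positive are conditions on matter. Schoen and Yau, and Witten, assume the dominant energy condition [1], while Penrose, Sorkin, and Woolgar rely on the focusing of light rays [2]. Costa and Matsas proposed that a "cosmic-weight watcher" forbids negative masses more generally [3]. Aguiar Alves, Landulfo, and Costa then conjectured that stability plays this role: no regular, stationary, asymptotically flat solution with mass $M<0$ should be stable [4]. They studied spherical stars such as those of Ref. [5], and found that the barotropic ones have a negative squared sound speed somewhere and are linearly unstable. The essay [6] offers this as a partial answer to whether gravity alone prohibits negative masses.

There are also hints in the opposite direction. Negative-mass shells can be stable in Newtonian gravity [7], and negative-mass bubbles in de Sitter space can be radially stable [8]. Nojiri and Odintsov argue for the stability of solutions whose scalar sources are frozen by constraints [9]. Shirokov and Nachevsky have evolved sign-reversed boson stars numerically for a finite time [10]. To our knowledge, no previous result controls all linear perturbations of a regular, asymptotically flat negative mass for all time.

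We prove two theorems. The first removes barotropy and spherical symmetry from the instability result, and shows that the growth rate is unbounded however large the star is. The second gives a counterexample to the conjecture.

Both concern static metrics $ds^2=-N^2dt^2+\gamma_{ij}dx^idx^j$ with equilibrium source $T^{ab}=\rho u^au^b+P\gamma^{ab}$, where $u=N^{-1}\partial_t$ and $G=c=1$. Let $D$ and $dV$ be the derivative and volume element of $\gamma$, and set $w=\rho+P$, $a=D\log N$, and $d\mu=N\,dV$. Then

$$
DP=-wa,\qquad D^2N=4\pi N(\rho+3P). \tag{1}
$$

The first equation makes $D\rho$ parallel to $a$ wherever $a\ne0$.

Following Friedman and Schutz [11], we describe an adiabatic perturbation by $U=(h,\xi)$, where $h=\delta g$ and $\xi$ is the spatial displacement of the matter. Gauge modes have the form $(-\mathcal L_\zeta g,\zeta^\perp)$, with $\zeta^\perp$ the part of $\zeta$ orthogonal to $u$. The strain

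$$
e_{ij}=\tfrac12h_{ij}+D_{(i}\xi_{j)} \tag{2}
$$

is gauge invariant, and the material enters only through the tension $S_{ij}$ that the strain produces. For a perfect fluid, $S_{ij}=wc_s^2(\operatorname{tr}e)\gamma_{ij}$, where $c_s^2=(\partial P/\partial\rho)_s$. In general, with a dot for $\partial_t$,

$$
\begin{gathered}
\delta\rho=-w\operatorname{tr}e-\xi\cdot D\rho,\qquad \delta u^a=\tfrac12h_{uu}u^a+N^{-1}\dot\xi^a,\\
\delta T^{ab}=\delta\rho\,u^au^b+2wu^{(a}\delta u^{b)}+w(a\cdot\xi)\gamma^{ab}-Ph^{ab}-S^{ab}.
\end{gathered} \tag{3}
$$

Conservation of momentum becomes

$$
w\left(N^{-2}\ddot\xi_i+N^{-1}\dot h_{ui}-\tfrac12D_ih_{uu}\right)+\delta\rho\,a_i+N^{-1}D^j\!\left[Nw(a\cdot\xi)\gamma_{ij}-NS_{ij}\right]=0, \tag{4}
$$

with $S_{ij}\nu^j=0$ on a free surface of outward normal $\nu$.

These equations fit into a single bilinear form. For a test field $V=(k,\eta)$ with strain $e'$, and with a bar for trace reversal, define

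$$
\begin{aligned}
\mathcal M(U,V)=\int\! dt\,d\mu\,\Big\{&wN^{-2}\dot\xi\cdot\dot\eta-S\cdot e'+w\big[(a\cdot\xi)\operatorname{tr}e'+(a\cdot\eta)\operatorname{tr}e\big]\\
&+(\xi\cdot D\rho)(a\cdot\eta)+wN^{-1}\big[h(u,\dot\eta)+k(u,\dot\xi)\big]\\
&+\tfrac12w\big[\eta\cdot Dh_{uu}+\xi\cdot Dk_{uu}\big]+\tfrac14wh_{uu}k_{uu}-\tfrac12Ph^{ab}\bar k_{ab}\Big\}.
\end{aligned} \tag{5}
$$

If the density jumps at the surface, $D\rho$ includes the term $-\rho\nu\,\delta_{\rm surface}$. After integration by parts, the terms containing $\eta$ give Eq. (4) contracted with $-\eta$, together with its boundary condition. The terms containing $k$ give $\frac12\int k_{ab}\,\delta(\sqrt{-g}\,T^{ab})\,d^4x$.

Let us begin with fluids. By a *fluid star* we mean a static perfect-fluid solution with the following properties.

- Space has no boundary and consists of a compact set and one asymptotically flat vacuum end, where $N=1-M/r+O(r^{-2})$. The metric is $C^{1,1}$, and $N>0$.
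- All fields, including $c_s^2$, are smooth on the open set $\Omega=\{w\neq0\}$.
- Each point of $\partial\Omega$ is *gaseous* or *liquid*. At a gaseous point, $w\to0$. Near a liquid point, $\partial\Omega$ is a smooth surface bordering vacuum, and the equilibrium fields extend smoothly to it with $P=0$ and $w\ne0$.

The density and pressure may have either sign, and $c_s^2$ need not be related to their profiles. For a compact set $\mathcal K$, we measure perturbations by

$$
\|U\|_{\mathcal K}^2=\int_{\mathcal K\cap\Omega}\left(|\xi|^2+|\dot\xi|^2+(\operatorname{tr}e)^2+|h|^2+|\partial h|^2\right)dV .
$$

Throughout, $\partial$ includes time derivatives, and unlabeled norms are spatial $L^2$ norms.

**Theorem 1.** *Consider a fluid star with $M<0$ in which $c_s^2$ is either positive throughout $\Omega$ or negative somewhere. For every $\lambda>0$ there is a compact set $\mathcal K$ for which no constant $C$ has the following property: all smooth initial data supported in $\mathcal K\cap\Omega$ and obeying the linearized constraints launch a solution, in some gauge, with*

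$$
\|U(t)\|_{\mathcal K}\le Ce^{\lambda t}\|U(0)\|_{\mathcal K}\qquad\text{for all }t\ge0. \tag{6}
$$

The reason is that a negative mass repels its own outer layers, so some fluid must hang above vacuum like water on a ceiling. The resulting convective and Rayleigh–Taylor instabilities are classical [12,13]. We need to locate such a layer without symmetry, and to show that the metric perturbation cannot suppress its growth.

*Proof.* We first show that some integral curve of $DN$ enters $\Omega$ from the vacuum end. Since $M<0$, there is a small ball $O$ in that end with $\inf_ON>1$ and $DN\ne0$. Shrink it until $N$ is larger everywhere on its time-one image under the flow of $DN$ than anywhere on $O$. The images of $O$ at integer times are then disjoint, and they all lie in the compact set $\{N\ge\inf_ON\}$. If the flow never met $\Omega$, Eq. (1) would give $P=\rho=0$ and $D^2N=0$ on the region it sweeps. All the images would have the same volume, which is impossible.

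Such a curve crosses $\partial\Omega$ at a finite parameter value, with $DN\ne0$. At least one of three cases occurs.

(i) There is a point $p\in\Omega$ with $c_s^2(p)<0$.

(ii) We have $c_s^2>0$, and the crossing is gaseous. Then $\log|Nw|$ rises from $-\infty$ in a finite parameter interval. Its derivative along the curve, which is $Na\cdot D\rho/w$ by Eq. (1), is therefore unbounded above. We can choose $p\in\Omega$ at which

$$
\sigma^2:=N^2\left(\frac{a\cdot D\rho}{w}+\frac{|a|^2}{c_s^2}\right)>4\lambda^2. \tag{7}
$$

(iii) The crossing is at a liquid point $p$. Since $P=0$ on the surface, $a(p)$ is normal to it, and it points inward.

For a time-independent vector field $\eta$, put

$$
Y=\int wN^{-2}\xi\cdot\eta\,d\mu,\qquad \Pi=\dot Y+\int wN^{-1}h(u,\eta)\,d\mu .
$$

In any gauge, Eq. (4) gives

$$
\dot\Pi=\int\Big\{w(a\cdot\eta-c_s^2D\cdot\eta)\operatorname{tr}e+w(a\cdot\xi)D\cdot\eta+(\xi\cdot D\rho)(a\cdot\eta)+\tfrac12w\,\eta\cdot Dh_{uu}\Big\}d\mu. \tag{8}
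$$

Let $\mathcal K$ be a small closed ball about $p$, with coordinates centered at $p$ such that $\gamma_{ij}(p)=\delta_{ij}$ and $a(p)=|a|\partial_3$. In case (iii), arrange that $\Omega=\{x^3>0\}$. Let $m\to\infty$ be a wavenumber, and let $\phi$ be a multiple of $\phi_0(m^{1/4}x)$, where $\phi_0$ is a bump function with $\phi_0(0)\neq0$. The multiple is chosen so that the fields below have $\|\eta\|=1$.

Their supports shrink to a point, so the embedding $H^1\subset L^6$ makes the $L^2$ norm of $h$ on the support $o(1)\|U\|_{\mathcal K}$. This gives the first of the relations

$$
\dot Y=\Pi+o(1)\|U\|_{\mathcal K},\qquad \dot\Pi=\sigma^2Y+o(\sigma^2)\|\xi\|+o(\sigma)\|U\|_{\mathcal K}, \tag{9}
$$

where $\|\xi\|$ is taken over $\mathcal K\cap\Omega$. We verify the second case by case.

In case (i), take $\eta=\phi\cos(mx^1)\partial_1$. Write $\operatorname{tr}e=D\cdot\xi+\frac12\gamma^{ij}h_{ij}$ and integrate the term $-wc_s^2(D\cdot\eta)(D\cdot\xi)$ by parts. It yields $\sigma^2Y+o(m^2)\|\xi\|$, with $\sigma=mN|c_s|$ evaluated at $p$. The other terms are $O(m)\|\xi\|+o(m)\|U\|_{\mathcal K}$.

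In the remaining cases, take

$$
\eta=\frac{(\beta\Psi-\partial_3\Psi)\,\partial_1+(\partial_1\Psi)\,\partial_3}{m\sqrt{\det\gamma}},\qquad\text{so that}\qquad D\cdot\eta=\beta\eta^3 .
$$

In case (ii), let $\Psi=\phi\sin mx^1$ and let $\beta$ be the value of $|a|/c_s^2$ at $p$. Both $\eta^1$ and $a\cdot\eta-c_s^2D\cdot\eta$ are $o(1)$ in $L^2$. The first term of Eq. (8) is thus $o(1)\|U\|_{\mathcal K}$, and so is the last after integration by parts. The middle terms give $\sigma^2Y+o(1)\|\xi\|$, with $\sigma$ as in Eq. (7).

In case (iii), let $\Psi=\phi e^{-mx^3}\sin mx^1$ and $\beta=0$. The volume terms of Eq. (8) are $O(1)\|U\|_{\mathcal K}$. With $\Theta=N\rho\,a\cdot\eta$, the surface term is

$$
-\oint\Theta\,\xi\cdot\nu\,dS=-\int_\Omega(\xi\cdot D\Theta+\Theta\,D\cdot\xi)\,dV .
$$

Since $D\Theta=-mN\rho|a|\eta+o(m)$ in $L^2$, Eq. (9) holds with $\sigma^2=mN^2|a|$ evaluated at $p$.

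It remains to supply initial data. Set $\xi=0$, $h=0$, and $\dot h_{ta}=0$, and prescribe $\varpi^{ij}=\delta K^{ij}-\gamma^{ij}\operatorname{tr}\delta K$, where $K$ is the extrinsic curvature. The Hamiltonian constraint holds trivially. The momentum constraint is solved by defining $\dot\xi^i=\pm ND_j\varpi^{ij}/(8\pi w)$, with the sign set by the convention for $K$.

Take $\varpi$ to be $m^{-1}\phi\sin mx^1$ times $\partial_1\otimes\partial_1$ in case (i), and times $\partial_1\otimes\partial_3+\partial_3\otimes\partial_1$ otherwise. In case (iii), multiply also by a nonnegative bump function of $mx^3$ supported in $(0,\infty)$. Then $\|U(0)\|_{\mathcal K}$ is bounded as $m\to\infty$. Moreover, $8\pi|\Pi(0)|=|\int\varpi^{ij}D_i\eta_j\,dV|$ is bounded away from zero, because the leading integrand is $\phi^2\sin^2mx^1$ times a nonnegative profile on the scale of $\eta$.

Suppose Eq. (6) held, and fix $T>0$. For large $m$ we have $\sigma>2\lambda$. On $0\le t\le T/\sigma$ it follows that $\|U\|_{\mathcal K}\le C'e^{T/2}$ and, by integrating $\dot\xi$, that $\|\xi\|\le C'Te^{T/2}/\sigma$. Integrating Eq. (9) gives $\Pi(T/\sigma)=\Pi(0)\cosh T+o(1)$. But $|\Pi|$ is bounded by a constant times $\|U\|_{\mathcal K}$. Hence $\cosh T\le C''e^{T/2}$ with $C''$ independent of $T$, a contradiction. ∎

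Could a different material do better? Shear rigidity would keep the outer layers from dripping away, but there is a second danger. The vibrations of a negative-mass body carry negative energy, so one expects them to grow as they emit gravitational waves. We shall overcome this with internal friction. The friction must win at every frequency and in every multipole, and it does not act on rigid motions, which will need a separate argument.

Our spacetime is the first example in Ref. [4], the Schwarzschild star of constant negative density. We use isotropic coordinates, $\gamma_{ij}=\psi^4\delta_{ij}$, choose the unit of length so that $\Omega=\{r<1\}$, and write $M=-2\varepsilon$. Then

$$
\begin{aligned}
\psi^2&=\frac{(1-\varepsilon)^3}{1-\varepsilon r^2},& N&=\frac{1+2\varepsilon-\varepsilon(2+\varepsilon)r^2}{(1-\varepsilon)(1-\varepsilon r^2)}&&(r\le1),\\
\psi^2&=\left(1-\frac\varepsilon r\right)^2,& N&=\frac{r+\varepsilon}{r-\varepsilon}&&(r\ge1).
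\end{aligned} \tag{10}
$$

The density is $\rho_0=-3\varepsilon/[2\pi(1-\varepsilon)^6]$, and the pressure is $P_0=\rho_0[N(1)/N-1]$. This $C^{1,1}$ metric on $\mathbb R^4$ has bounded curvature and no horizon, and its ADM, Komar, and Bondi masses all equal $M$.

Our material is a prestressed standard linear (Zener) solid, formulated along the usual lines of relativistic elasticity and viscoelasticity [14]. The body is a ball carrying the reference metric $\gamma$ and the function $P_0$. In any motion through any spacetime, the rest spaces of its worldlines induce a second metric $q$ on the ball. Put $e=(q-\gamma)/2$ and $J=(\det q/\det\gamma)^{1/2}$. Each element also carries an internal strain $z$ and a heat content $\theta$. Raising the indices of $e$ and $z$ with $\gamma$, we set

$$
\begin{gathered}
J\rho=\rho_0\left[1+\theta+\tfrac12v^2\left(|e|^2+|e-z|^2\right)\right]-P_0(J-1),\\
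T^{ab}=\rho u^au^b+P_0(g^{ab}+u^au^b)-\rho_0v^2J^{-1}(2e-z)^{ab},\\
\tau\,\partial_uz=e-z,\qquad \tau\,\partial_u\theta=v^2|e-z|^2 .
\end{gathered} \tag{11}
$$

Here $\partial_u$ is the proper-time derivative at a fixed point of the body, and $\tau>0$ and $0<v^2<1/2$ are constants.

Differentiating the first line shows that $u_b\nabla_aT^{ab}=0$ identically. The other three conservation laws are the equations of motion, and the surface is traction free. The metric (10), with $e=z=0$ and $\theta=0$, is an exact solution. Heating is of second order, so adiabatic perturbations have $\theta=0$. They obey Eqs. (2)–(5) with

$$
S=\rho_0v^2(2e-z),\qquad \tau\dot z=N(e-z). \tag{12}
$$

The squared characteristic speeds of shear and compression waves are $v^2\rho_0/w$ and $2v^2\rho_0/w$. Since $\rho_0/w=1+O(\varepsilon)$, both lie between zero and one for small $\varepsilon$.

We now need the Einstein equations as well. Let $\mathcal C_b(h)=\nabla^a\bar h_{ab}$ and

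$$
\mathcal A(h,k)=\int dt\,d\mu\left(\nabla_c\bar h_{ab}\nabla^ck^{ab}+k\cdot\mathcal Rh\right),\qquad \mathcal B=\mathcal A-32\pi\mathcal M .
$$

Here $\mathcal R$ is the symmetric algebraic operator, linear in the curvature, that appears in the second variation of the Einstein–Hilbert action. The full linearized system is

$$
\mathcal B(U,V)-2\int dt\,d\mu\;\mathcal C(h)\cdot\mathcal C(k)=0\quad\text{for all test fields }V. \tag{13}
$$

The left side vanishes for arbitrary $U$ when $V$ is a compactly supported gauge mode. Indeed, $e'=0$ removes the $S$ term, and the rest is symmetric and annihilates gauge modes. We use the Lorenz gauge $\mathcal C(h)=0$, which is reached and preserved by the usual wave equations. The system is then $\mathcal B(U,\cdot)=0$.

With $\langle r\rangle=(1+r^2)^{1/2}$ and Cartesian components, define the positive energy

$$
E[U]=\int_{\mathbb R^3}\left(|\partial h|^2+\langle r\rangle^{-2}|h|^2\right)+\int_\Omega\left(|\partial\xi|^2+|\xi|^2+|z|^2\right).
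$$

The local energy $E_{\rm loc}$ has an extra weight $\langle r\rangle^{-2}$ in the first integral. Let $Z_1,\dots,Z_6$ be the static gauge modes, constructed below, that translate and rotate the star together with its field. They belong to the multipole $\ell=1$.

**Theorem 2.** *Given $v$ and $\tau$, there is an $\varepsilon_0>0$ such that the star (10)–(11) is linearly stable for $0<\varepsilon<\varepsilon_0$. Precisely, let $U$ be a Lorenz-gauge perturbation of finite energy.*

*(a) If $U$ has no $\ell=1$ part, then*

$$
\sup_{t\ge0}E[U](t)+\int_0^\infty E_{\rm loc}[U]\,dt\le C\,E[U](0),
$$

*with $C$ independent of $U$.*

*(b) If $U$ is purely $\ell=1$, then after subtracting a gauge mode and a strain-free uniform rotation, $U=\alpha^A(t)Z_A+U'$ with*

$$
\int_0^\infty\left(|\dot\alpha|^2+E_{\rm loc}[U']\right)dt<\infty .
$$

*Thus every finite-energy perturbation has $\int_0^\infty\|e\|^2dt<\infty$, and $\|e(t)\|\to0$ if $\dot U$ also has finite energy. There are no finite-energy modes proportional to $e^{st}$ with $\operatorname{Re}s>0$.*

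By rescaling lengths, every negative value of $M$ is attained.

*Proof.* We estimate the gravitational field and the body separately, and then couple them. Below, $s$ is a frequency with $\operatorname{Re}s>0$, and $\langle s\rangle=(1+|s|^2)^{1/2}$. Constants implicit in $\lesssim$ are independent of $\varepsilon$ and $s$. Constants called $C$ may depend on $\varepsilon$ and on the radius of the support of a source.

After multiplying the test field by an invertible Lipschitz matrix, the equation $\mathcal A(h,\cdot)=f$ takes the component form

$$
n^2\ddot h-\Delta_0h=O(\varepsilon\langle r\rangle^{-2})\,\partial h+O(\varepsilon\langle r\rangle^{-3})\,h+O(1)f, \tag{14}
$$

where $\Delta_0$ is the flat Laplacian and $n=\psi^2/N$. For the coupled system, test these component equations with $\dot h$ and the matter equation with $\dot\xi/\rho_0$. The principal terms give a positive energy, which controls $D\xi$ by Korn's inequality.

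Every other term of Eq. (5) contains at most one derivative in total, including the surface term once the divergence theorem is applied. After an integration by parts in time, such terms are bounded by $E_{\rm loc}$. Their endpoint contributions are absorbed at the cost of $\int_\Omega(|h|^2+|\xi|^2+|z|^2)$, whose time derivative is also bounded by $E_{\rm loc}$. Hence

$$
E(t)\lesssim E(0)+\int_0^tE_{\rm loc}\,dt'. \tag{15}
$$

This gives well-posedness in the standard way, with at most exponential growth.

For the gravitational field we use the Morawetz multiplier method [15]. Let $A_j=\{2^j\le\langle r\rangle<2^{j+1}\}$, $L=2^j$, and $\omega=r/(r+L)$. Multiplying the left side of Eq. (14) by $\omega(\partial_rh+h/r)$ and integrating by parts produces the bulk density

$$
\tfrac12(\omega n^2)'|\dot h|^2+\tfrac12\omega'|\partial_rh|^2+\left(\frac\omega r-\frac{\omega'}2\right)|\partial_{\rm ang}h|^2+\frac{L|h|^2}{r(r+L)^3}.
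$$

Since $n'\ge0$ by Eq. (10), this is nonnegative, and on $A_j$ it controls $L^{-1}|\partial h|^2+L^{-3}|h|^2$. The endpoint terms are bounded using Hardy's inequality and the energy identity. For any time interval $I$ starting at $t_0$, we obtain

$$
\sup_j2^{-j/2}\big\||\partial h|+\langle r\rangle^{-1}|h|\big\|_{L^2(I\times A_j)}\lesssim\|\partial h(t_0)\|+\sum_j2^{j/2}\|f\|_{L^2(I\times A_j)}. \tag{16}
$$

The lower-order terms of Eq. (14) contribute $O(\varepsilon)\sum_j2^{-j}$ times the left side and have been absorbed.

Write $\mathcal A_s,\mathcal M_s,\mathcal B_s$ for the spatial forms obtained by inserting $e^{st}U$ and $e^{-st}V$, with $z$ eliminated by Eq. (12). Define

$$
\|h\|_{LE}=\sup_j2^{-j/2}\big\||Dh|+(|s|+\langle r\rangle^{-1})|h|\big\|_{L^2(A_j)},\qquad \|f\|_*=\sum_j2^{j/2}\|f\|_{L^2(A_j)} .
$$

Also let $\|\xi\|_s=\|D\xi\|+\langle s\rangle\|\xi\|$, taken over $\Omega$ or over the ball that supports a source. We say that a functional $F$ supported in a fixed ball has *size* $\Phi$ if

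$$
|F(V)|\le\Phi\,\langle s\rangle^{-1}\left(\|k\|_s+\|\eta\|_s\right).
$$

If $h\in H^1$ and $\mathcal A_s(h,k)=\int f\cdot k+F(k)$, then

$$
\|h\|_{LE}\lesssim\|f\|_*+\Phi, \tag{17}
$$

where the constant multiplying $\Phi$ depends only on the ball. For $F=0$, this is Eq. (16) applied to $e^{st}h$ on $(-\infty,0]$. In general, subtract from $h$ a cutoff of $(\langle s\rangle^2-\Delta_0)^{-1}F$, with $F$ written in the component form (14). The subtracted field has $\|\cdot\|_s\lesssim\Phi/\langle s\rangle$, and it leaves a compactly supported $L^2$ source of norm $\lesssim\Phi$.

For the body, write $\mathcal M_s/\rho_0=-b_s+Q_s$, where

$$
b_s(\xi,\eta)=s^2(\xi,\eta)_w+\int_\Omega\Lambda\,D_{(i}\xi_{j)}D^i\eta^j\,d\mu,\qquad \Lambda=v^2\left(1+\frac{\tau s}{N+\tau s}\right),
$$

and $(\xi,\eta)_w=\int_\Omega(w/\rho_0)N^{-2}\xi\cdot\eta\,d\mu$ has a positive weight. Thus $\mathcal B_s=\mathcal A_s+\kappa(Q_s-b_s)$, with $\kappa=-32\pi\rho_0$ comparable to $\varepsilon$. Each term of $Q_s$ contains at most one derivative or factor of $s$, and those pairing $\xi$ with $\eta$ contain $a=O(\varepsilon)$. Therefore

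$$
\langle s\rangle|Q_s(U,V)|\lesssim\left(\|h\|_s+\|\xi\|_s\right)\|k\|_s+\left(\|h\|_s+\varepsilon\|\xi\|_s\right)\|\eta\|_s . \tag{18}
$$

The modulus satisfies $|\Lambda|\le2v^2$, $\operatorname{Re}\Lambda\ge v^2$, and $\operatorname{Re}(\Lambda/s)\gtrsim\langle s\rangle^{-2}$. The last inequality expresses the friction. For a sufficiently small $s_0\le1/2$, we claim that

$$
|b_s(\xi,\xi^*)|\gtrsim\langle s\rangle^{-1}\|\xi\|_s^2 \tag{19}
$$

if either $|s|\ge s_0$, or $|s|<s_0$ and $\xi$ is orthogonal to the Euclidean rigid motions.

In the first case, $\operatorname{Re}(b_s/s)$ gives $\|D_{(i}\xi_{j)}\|^2\lesssim\langle s\rangle|b_s|$. The definition of $b_s$ then gives the same bound for $|s|^2\|\xi\|^2$, and Korn's inequality proves the claim with a constant depending on $s_0$. In the second case, Korn's inequality modulo rigid motions gives $\|D_{(i}\xi_{j)}\|\gtrsim\|\xi\|_{H^1}$. Then $\operatorname{Re}b_s$ proves the claim with a constant independent of $s_0$.

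We can now couple the two systems. Suppose that $U\in H^1$ satisfies

$$
\mathcal B_s(U,V)=F(V)+\int f\cdot k+\kappa(y,\eta)_w,
$$

where $F$ has size $\Phi$, and that Eq. (19) applies to $\xi$. Put $\|U\|_{LE}=\|h\|_{LE}+\|\xi\|_s$. Taking first $\eta=0$ and then $V=(0,\xi^*)$, Eqs. (17)–(19) yield

$$
\|h\|_{LE}\lesssim\varepsilon\|U\|_{LE}+\|f\|_*+C\Phi,\qquad \|\xi\|_s\lesssim\|h\|_{LE}+\varepsilon\|\xi\|_s+\|y\|+C\Phi .
$$

The factor $\langle s\rangle$ lost in Eq. (19) is exactly the one gained in Eq. (18). For small $\varepsilon$, therefore,

$$
\|U\|_{LE}\lesssim\|f\|_*+\|y\|+C\Phi. \tag{20}
$$

This leaves the slow rigid motions. Could the star run away under its own gravitational field? To exclude this we need the exact zero modes $Z_A=(h_A,\zeta_A)$, with $h_A=-\mathcal L_{\zeta_A}g$. For rotations, $\zeta_A$ is a Killing field and $h_A=0$. For translations, write $\zeta_A=\partial_i+\zeta'$ with $\zeta'$ static and spatial. The Lorenz condition reads

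$$
\Delta_0\zeta'=O(\varepsilon\langle r\rangle^{-2})\,\partial\zeta'+O(\varepsilon\langle r\rangle^{-3})\,\zeta'+O(\varepsilon\langle r\rangle^{-4}).
$$

The source decays as $r^{-4}$ because the $1/r$ part of the metric (10) obeys the flat Lorenz condition. Iterating the Newtonian potential gives a solution with $|\zeta'|\lesssim\varepsilon\langle r\rangle^{-1}$ and $|\partial\zeta'|\lesssim\varepsilon\langle r\rangle^{-2}$. By interior elliptic estimates, $h_A\in H^1$, with $|h_A|\lesssim\varepsilon\langle r\rangle^{-2}$ everywhere and $|\partial h_A|\lesssim\varepsilon r^{-3}$ for $r>2$. Each $Z_A$ has zero strain, has no $ti$ metric components, and annihilates $\mathcal B_0$ in either argument.

For $|s|<s_0$, set $Z_A^s=(\chi(|s|r)h_A,\zeta_A)$, where $\chi$ equals one on $[0,1]$ and vanishes beyond $2$. Only time derivatives and derivatives of $\chi$ keep this from being a solution, so

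$$
\begin{gathered}
\mathcal B_s(Z_A^s,V)=\int f_A\cdot k-\kappa s^2(\zeta_A,\eta)_w,\\
|f_A|\lesssim\varepsilon|s|^2\langle r\rangle^{-2}\mathbf 1_{r\le2/|s|}+\varepsilon|s|\langle r\rangle^{-4}.
\end{gathered} \tag{21}
$$

A formula with the same bound holds for $\mathcal B_s(V,Z_A^s)$. Summing over shells gives $\|\langle r\rangle f_A\|_*\lesssim\varepsilon|s|$. The part of $f_A$ linear in $s$ has only $ti$ components, by time-reflection symmetry, and so it pairs to zero with $h_B$. Consequently,

$$
|\mathcal B_s(V,Z_A^s)|\lesssim\varepsilon|s|\,\|V\|_{LE},\qquad \mathcal B_s(Z_B^s,Z_A^s)=-\kappa s^2(\zeta_B,\zeta_A)_w+O(\varepsilon^2|s|^2). \tag{22}
$$

The matrix $(\zeta_B,\zeta_A)_w$ is uniformly positive definite, so inertia dominates the self-force however small the frequency is.

Now let $\mathcal B_s(U,\cdot)=F$ with $|s|<s_0$. Decompose $U=\alpha^AZ_A^s+U'$, with $\xi'$ orthogonal to the Euclidean rigid motions. Applying Eq. (20) to $U'$, and then testing the equation for $U$ with $Z_A^s$, gives

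$$
\|U'\|_{LE}\lesssim(\varepsilon+|s|)|s||\alpha|+C\Phi,\qquad |s||\alpha|\lesssim\varepsilon|s||\alpha|+\|U'\|_{LE}+C\max_A\frac{|F(Z_A^s)|}{|s|}.
$$

These constants do not involve $s_0$. We may therefore fix $s_0$ small and then choose $\varepsilon_0$, obtaining

$$
\|U'\|_{LE}+|s||\alpha|\le C\left(\Phi+\max_A\frac{|F(Z_A^s)|}{|s|}\right). \tag{23}
$$

For $|s|\ge s_0$, Eq. (20) gives simply $\|U\|_{LE}\le C\Phi$.

Taking $F=0$ excludes growing modes. Moreover, $\mathcal B_s$ is Fredholm of index zero on $H^1(\mathbb R^3)\times H^1(\Omega)$. Indeed, $n^2s^2-\Delta_0$ and $b_s$ are coercive after division by $s$, and the other terms are compact by Rellich's theorem and the decay of the coefficients. Hence $\mathcal B_s^{-1}$ exists and is analytic for $\operatorname{Re}s>0$.

We finally return to the time domain, starting with (a). Let $h^{\rm f}$ solve $\mathcal A(h^{\rm f},\cdot)=0$ with the Cauchy data of $h$. By Eq. (16), its integrated local energy is $\lesssim E(0)$. Let $\vartheta(t)$ rise smoothly from zero to one within $(0,1)$. Set $\tilde U=\vartheta\,(h-h^{\rm f},\xi)$, and let $\tilde z$ solve Eq. (12) for the strain of $\tilde U$, with zero initial value. Then

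$$
\mathcal B(\tilde U,V)=F(V)=\int dt\,d\mu\,(f_0\cdot V+f_1\cdot D\eta).
$$

There are three contributions to $F$.

- Derivatives of $\vartheta$ contribute only to $f_0$. They have compact support in spacetime, by finite propagation speed.
- The coupling to $h^{\rm f}$ in $\Omega$ contributes $h^{\rm f}$ and $\partial h^{\rm f}$ to $f_0$, but only $h^{\rm f}$ to $f_1$.
- The difference $\vartheta z-\tilde z$ is paired with $e'$. It and its time derivative are square integrable, because $(1+\tau N^{-1}\partial_t)(\vartheta z-\tilde z)_{ij}=\tau N^{-1}\dot\vartheta z_{ij}+\frac12\vartheta h^{\rm f}_{ij}$.

Thus $F$ is supported in a fixed ball, and $\int(\|f_0\|^2+\|f_1\|^2+\|\dot f_1\|^2)\,dt\le CE(0)$. Its Laplace transform $\hat F_s$ has a size $\Phi(s)$ whose squared integral along every vertical line in $\operatorname{Re}s>0$ is at most $CE(0)$.

For large $\operatorname{Re}s$, the Laplace transform of $\tilde U$ exists by Eq. (15) and equals $\mathcal B_s^{-1}\hat F_s$. Without an $\ell=1$ part, $\alpha$ and $\hat F_s(Z_A^s)$ vanish by rotational symmetry. Equations (20) and (23) and the Paley–Wiener theorem now give $\int_0^\infty E_{\rm loc}[\tilde U]\,dt\le CE(0)$. Restoring $h^{\rm f}$ and the interval $0\le t\le1$, and using Eq. (15), proves (a).

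For (b), recall that a vacuum $\ell=1$ perturbation of the Schwarzschild metric is a gauge mode plus an infinitesimal Kerr perturbation [16]. This is a local calculation, valid for either sign of $M\neq0$. The Kerr part can be removed by subtracting a uniform rotation of the star [17]. That solution has $\xi=t\zeta_A$ for a rotational Killing field, zero strain, a stationary frame-dragging field in Lorenz gauge, and moment of inertia $\frac25M[1+O(\varepsilon)]\ne0$.

What remains equals $\mathcal L_\zeta g$ for $r>2$, where $\zeta$ has one more derivative than $h$ because $\nabla\nabla\zeta$ is linear in $\nabla h$ and $\zeta$. Extend the Cauchy data of $\zeta$ inward with a cutoff, evolve them by $\Box\zeta_a+R_{ab}\zeta^b=0$, and remove the resulting gauge mode. We are left with a Lorenz-gauge solution whose data have compact support.

We repeat the preceding construction with $h^{\rm f}=0$. Since $Z_A$ has zero strain, only the derivatives of $\vartheta$ contribute to $\hat F_s(Z_A)$, which is therefore entire in $s$. It vanishes at $s=0$. To see this, let $V$ be the gauge mode generated by $\zeta_A$ times a compactly supported spacetime cutoff, equal to one near the support of those terms. By the gauge invariance of Eq. (13),

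$$
\hat F_0(Z_A)=\mathcal B(\tilde U,V)=2\int dt\,d\mu\;\mathcal C(\vartheta h)\cdot\mathcal C(k)=0,
$$

since $k=h_A$ near the support of $\mathcal C(\vartheta h)$.

For small $|s|$, $Z_A^s=Z_A$ on the support of $F$, so the last term of Eq. (23) is bounded for $|s|<s_0$. Define $\alpha(t)$ by making $\xi-\alpha^A\zeta_A$ orthogonal to the rigid motions. For $|s|<s_0$, we may replace $Z_A^s$ by $Z_A$ in the decomposition, because $\|Z_A-Z_A^s\|_{LE}\lesssim|s|$. For $|s|\ge s_0$, we have $|s||\hat\alpha|\lesssim\|\hat\xi\|_s\le C\Phi$. The Paley–Wiener theorem proves (b).

None of the subtracted modes carries strain, so $\|e\|$ is square integrable in time in every case. If $\dot U$ has finite energy, the same holds for $\|\dot e\|$, and then $\|e(t)\|\to0$. ∎

Theorem 2 concerns linear stability, which is the notion tested in Ref. [4], and it requires weak gravity. It leaves nonlinear stability open. Nor does it suggest that nature supplies the material (11), which violates the null energy condition. It does show that the Einstein equations, causal propagation, and linear stability together do not force the mass to be positive. Some further information about matter is needed, and Theorem 1 shows that, for static stars, being a perfect fluid is enough.

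The two theorems apply to one and the same spacetime. Made of a perfect fluid, the star (10) has perturbations that grow arbitrarily fast. Made of a viscoelastic solid, it returns to its shape when disturbed. As with Odo, the portrait is the same in both cases.
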